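\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ \ }{\hfill$\Box$\bigskip}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Spectral radius, maximum degree and diameter:\\ the optimal bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected irregular graph with $n$ vertices, maximum degree $\Delta$, spectral radius $\mu$, and diameter $D\geq6$. We show that
\[
\Delta-\mu>\frac{1}{(D-5/2)\,n},
\]
and that for every $D\geq 6$ the number $D-5/2$ is best possible.

This sharpens bounds of Nikiforov and of Cioab\u{a}. The method also improves an inequality of Alon and Sudakov.
\end{abstract}

\section{Introduction}

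For a simple graph $G$ of order $n$, let $\Delta$ be its maximum degree and $\mu=\mu_1\geq\dots\geq\mu_n$ the eigenvalues of its adjacency matrix $A$. We write $d(u)$ and $N[u]$ for the degree and the closed neighborhood of a vertex $u$ in $G$, and $r_+$ for $\max\{r,0\}$.

Suppose that $G$ is connected and irregular, with diameter $D$. Following work of Stevanovi\'{c} \cite{Ste} and X.-D. Zhang \cite{ZhaX}, Nikiforov \cite{Nik} proved that $\Delta-\mu>1/((D+2)n)$. Cioab\u{a}, Gregory and Nikiforov \cite{CGN} replaced $D+2$ by $D+1$, and Cioab\u{a} \cite{Cio} obtained
\[
\Delta-\mu>\frac{1}{Dn}.
\]
For later refinements by Shi, by W. Zhang, and by Feng and Zhang, see the account in \cite{Liu}. Recently Zhu \cite{Zhu} showed that the numerator $1$ in Cioab\u{a}'s bound cannot be replaced by a larger absolute constant. The companion problem, in which $\Delta$ is prescribed instead of $D$, has been solved asymptotically \cite{ChSh,FKC,HuYa,Zhu}.

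These results leave open the best bound for a given diameter. We find it for every $D\geq6$.

\begin{theorem}\label{main}
Let $D\geq6$ be an integer. If $G$ is a connected irregular graph of order $n$ and diameter at most $D$, then
\begin{equation}
\Delta-\mu>\frac{1}{(D-5/2)\,n}.\label{mainin}
\end{equation}
Moreover, the infimum of $n(\Delta-\mu)$ over all connected irregular graphs of diameter $D$ equals $1/(D-5/2)$.
\end{theorem}

Some restriction on $D$ is necessary, since (\ref{mainin}) fails for $D=3$ and $D=4$. We have not decided whether it holds for $D=5$, and we do not determine the infimum for $D\leq5$. Still, Cioab\u{a}'s bound can be improved for every diameter.

\begin{proposition}\label{small}
Every connected irregular graph of order $n$ and diameter $D$ satisfies $\Delta-\mu>1/((D-1/2)n)$.
\end{proposition}

Alon and Sudakov \cite{AlSu} showed that $\Delta+\mu_n>1/((D+1)n)$ for connected nonbipartite graphs. The proof of Theorem \ref{main} yields a stronger inequality.

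\begin{corollary}\label{cor}
Let $D\geq6$ be an integer. If a connected graph of order $n$ and diameter at most $D$ is irregular or nonbipartite, then
\[
\Delta+\mu_n>\frac{1}{(D-5/2)\,n}.
\]
\end{corollary}

Our examples for Theorem \ref{main} have large maximum degree. When $\Delta$ is fixed, the correction to $D$ is logarithmic, and for odd $\Delta$ we determine it up to an absolute additive constant.

\begin{theorem}\label{fixed}
If $G$ is a connected irregular graph of order $n$, maximum degree $\Delta\geq3$, and diameter at most $D$, then
\begin{equation}
\frac{1}{n(\Delta-\mu)}<D-2\log_{\Delta-1}D+7.\label{fixedin}
\end{equation}
For every odd $\Delta\geq3$ and every $D\geq24$, there is such a graph for which the left side exceeds $D-2\log_{\Delta-1}D-7$.
\end{theorem}

Section \ref{Prel} collects estimates for the Perron vector. Inequality (\ref{mainin}) is proved in Section \ref{Pf}, and the other bounds in Section \ref{Other}. Section \ref{Ex} contains the constructions.

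\section{Preliminary results}\label{Prel}

In this section $G$ is connected and irregular, with vertex set $V$, maximum degree $\Delta\geq3$, and diameter at most $D$. Set
\[
\eps=\Delta-\mu,\qquad m=\frac{1}{n\eps}.
\]
Let $\mathbf{x}$ be the positive eigenvector to $\mu$ whose entries sum to $1/\eps$. Call $x_v$ the \emph{value} of $v$, and write $x(W)=\sum_{v\in W}x_v$ and $M=\max_v x_v$. Thus $m$ is the mean value, and (\ref{mainin}) says that $m<D-5/2$.

Put $k_v=\Delta-d(v)$ and $K=\sum_v k_v$, and call $v$ \emph{deficient} if $k_v>0$. Form a multigraph $G^+$ by adding a vertex $o$ of value $0$ and joining it to each $v$ by $k_v$ edges. This device is standard, as is counting the edges leaving a level set of an eigenvector and using the parity of their number; see \cite{ChSh,FKC,Zhu}. The eigenvalue equation reads
\begin{equation}
\sum_{vy\in E(G^+)}(x_v-x_y)=\eps x_v\qquad(v\in V).\label{eig}
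\end{equation}

The \emph{length} of an edge $uv$ of $G^+$ is $|x_u-x_v|$. An edge \emph{crosses} the level $s\geq0$ if exactly one of its ends has value at most $s$. The \emph{load} of $s$ is the total length of the edges crossing $s$. Summing (\ref{eig}) over the vertices of value greater than $s$, we find that this load equals
\begin{equation}
1-\eps\,x(\{v\in V:x_v\leq s\})\leq1.\label{load}
\end{equation}
Hence all edges have length at most $1$, we have $\sum_v k_vx_v=1$, and for $u\in V$,
\begin{equation}
\sum_{y\in N[u]}(x_y-x_u)_+\leq1,\qquad\sum_{y\in N[u]}(x_u-x_y)_+\leq1.\label{local}
\end{equation}
The eigenvalue equation and (\ref{local}) give, respectively,
\begin{equation}
x(N[u])\leq(\Delta+1)x_u,\qquad|N[u]\cap N[v]|\,(x_v-x_u)\leq2.\label{nbhd}
\end{equation}

Fix a vertex $w\in V$ of least value. By (\ref{eig}), a vertex that is not deficient has a neighbor of smaller value. So $1\leq k_w\leq\Delta-1$, and $x_w\leq1/K$.

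The saving $5/2$ in (\ref{mainin}) comes from the two ends of the range of values. We treat the upper end first. For $z\in V$, let $p_i(z)$ be the largest value of a vertex within distance $i$ of $z$ in $G$. Set
\[
T_j=\sum_{i=1}^{j}\sum_{r=0}^{i-1}(\Delta-1)^r,\qquad\text{so that}\quad T_1=1,\quad T_2=\Delta+1,\quad T_3=\Delta^2+2.
\]

\begin{lemma}\label{top}
For all $z\in V$ and $0\leq j\leq D$, we have $M\leq p_{D-j}(z)+T_j\eps M$.
\end{lemma}

\begin{proof}
Let $\delta_i=p_i(z)-p_{i-1}(z)\geq 0$, and note that $p_D(z)=M$ and $\delta_{D+1}=0$. If $\delta_i>0$, then $p_i(z)$ is the value of a vertex at distance exactly $i$ from $z$. One neighbor of this vertex has value at most $p_{i-1}(z)$, and the others have values at most $p_{i+1}(z)$. So (\ref{eig}) gives
\[
\delta_i\leq\eps M+(\Delta-1)\delta_{i+1},
\]
which also holds if $\delta_i=0$. Iterating, we get $\delta_{D-j+1}+\dots+\delta_D\leq T_j\eps M$.
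\end{proof}

\begin{lemma}\label{mean}
Let $0<h\leq m$ and $0\leq c\leq h$, and let $W\subseteq V$ consist of vertices of value at most $h$. If $M\leq h-c\eps\,x(W)+T\eps M$, then
\[
h|W|-(1-c/h)\,x(W)\leq T.
\]
In particular, if $M\leq h+T\eps M$, then $\sum_{v\in V}(h-x_v)_+\leq T$.
\end{lemma}

\begin{proof}
Write $X=x(W)$. We have
\[
M|W|-X\leq n(M-m)\leq n(M-h)\leq(TM-cX)/m,
\]
and so $T\geq m|W|-(m-c)X/M\geq m|W|-(1-c/m)X$. The function $s|W|-(1-c/s)X$ is nondecreasing for $s\geq h$, because $cX\leq h^2|W|$.
\end{proof}

For the lower end we need two estimates on the length of an interval of values.

\begin{lemma}\label{one}
Let $\ell>0$, and suppose that every vertex of $V$ of value less than $\ell$ has a neighbor of value at least $\ell$. Then
\[
\sum_{v\in V}(\ell-x_v)_+\leq1,\qquad\ell-x_w\leq\frac{2}{|N[w]|},\qquad\ell\leq1+\frac2\Delta.
\]
\end{lemma}

\begin{proof}
The first inequality is (\ref{load}) for a level just below $\ell$. Together with (\ref{local}) it gives
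\[
|N[w]|(\ell-x_w)=\sum_{y\in N[w]}(\ell-x_y)+\sum_{y\in N[w]}(x_y-x_w)\leq2.
\]
Thus $\ell\leq1/k_w+2/(\Delta+1-k_w)$. This expression is convex in $k_w$, and is at most $1+2/\Delta$ for $k_w=1$ and for $k_w=\Delta-1$.
\end{proof}

Set $\omega(q)=\max\{\Delta+1-q,(\Delta+1)/2\}$. For $c>0$, the function $1/q+c/\omega(q)$ is convex on $[1,(\Delta+1)/2]$ and decreasing afterwards.

\begin{lemma}\label{window}
Let $0\leq s<s'$, and put
\[
\varphi(v)=\bigl(\min\{x_v-s,\,s'-x_v\}\bigr)_+,\qquad\sigma=\sum_{v\in V}\varphi(v).
\]
Let $H$ be a spanning subgraph of $G^+$ containing all edges with an end of value in $(s,s')$. Suppose that $H$ contributes at most $J$ to the load of each level in $[s,s')$, and that exactly $q\geq1$ edges of $H$ cross $(s+s')/2$. Then
\[
s'-s\leq\frac Jq+\frac{\sigma+2J}{\omega(q)}.
\]
\end{lemma}

\begin{proof}
Call a vertex of $G^+$ low if its value is at most $(s+s')/2$, and high otherwise. Let $u$ be a low vertex of largest value and $v$ a high vertex of least value. Then $q(x_v-x_u)\leq J$, and so $s'-s\leq J/q+\varphi(u)+\varphi(v)$.

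Suppose that $\varphi(u)>0$. All $\Delta$ edges at $u$ belong to $H$. Those going up have total length at most $J$, and so do those going down. Along an edge, $\varphi$ changes by at most the length of the edge. Since $G$ is simple and $\varphi(o)=0$, it follows that
\[
(\Delta+1)\varphi(u)\leq\sigma+2J.
\]
At most $q$ edges go up from $u$, and the others end at low vertices. Hence
\[
(\Delta+1-q)\varphi(u)\leq\sum_{y\text{ low}}\varphi(y)+J.
\]
Both inequalities are trivial if $\varphi(u)=0$. The same inequalities hold for $v$, with high vertices in place of low ones. Adding, we obtain $\omega(q)(\varphi(u)+\varphi(v))\leq\sigma+2J$.
\end{proof}

Now let
\[
t=\min_{z\in V}p_2(z),\qquad U=\{v\in V:x_v\geq t\}.
\]
Every vertex of $G$ is within distance $2$ of $U$. Call a vertex of $V\setminus U$ a \emph{root} if it has a neighbor in $U$. Every other vertex of $V\setminus U$ is adjacent to a root. If $t>3/2$, then $w\notin U$, so roots exist; we then write $a$ for a root of least value.

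Our aim is to show that $t\leq3/2+O(1/\Delta)$, with an explicit error term. Set
\[
\beta=\frac12+\frac{5}{2\Delta+12},\qquad g=\frac{9}{2\Delta+4},
\]
and note that
\begin{equation}
\beta+\frac2\Delta\leq\frac12+g\qquad\text{for }\Delta\geq4.\label{bg}
\end{equation}
Call $G$ \emph{thin} if $K=1$, or if $w$ is the only deficient vertex and $d(w)=1$. The next lemma is the central step.

\begin{lemma}\label{thin}
If $G$ is thin and $t>3/2$, then $t-x_a\leq\beta$.
\end{lemma}

\begin{proof}
List the roots as $a=a_1,\dots,a_r$ in nondecreasing order of value. Put $\alpha_j=t-x_{a_j}$ for $j\leq r$, and $\alpha_j=0$ for $j>r$. Let $J_j=1-\alpha_1-\dots-\alpha_j$, with $J_0=1$. By (\ref{load}) for a level just below $t$, all $J_j$ are nonnegative.

Assume that $\alpha_1>\beta$. We shall show by induction that
\begin{equation}
\alpha_j>\beta J_{j-1}\label{ind}
\end{equation}
for all $j$, which is absurd for $j=r+1$.

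If $K=1$, set $c_0=0$. Otherwise set $c_0=x_w$; in this case $w$ is the only vertex of least value, and it is not a root, as $x_w+1\leq3/2$. In both cases $c_0<x_a$, and the level $c_0$ is crossed by exactly $q_0=1$ edge.

Suppose that (\ref{ind}) holds for the indices $1,\dots,j$, and let $1\leq i\leq j$. Since $2\alpha_i>J_{i-1}$, the root $a_i$ has only one neighbor in $U$. Writing
\[
\rho=\frac{\beta}{1-\beta}=1+\frac{10}{\Delta+1},
\]
we have $\alpha_i>\rho J_i$. As $\alpha_{i+1}\leq J_i$, this gives
\begin{equation}
\alpha_i-\alpha_{i+1}>\frac{10}{\Delta+1}J_i\geq0.\label{gap}
\end{equation}

Let $c_i$ be the midpoint of the interval $[t-\alpha_i,\,t-\alpha_{i+1})$. Obtain $H_i$ from $G^+$ by deleting the edges joining $a_1,\dots,a_i$ to $U$, and let $q_i$ be the number of edges of $H_i$ crossing $c_i$. The graph $H_i$ contributes at most $J_i$ to the load of each level in the interval. A vertex with value strictly inside the interval is not a root, so it is joined to a root, whose value is not strictly inside. Each such edge crosses the left endpoint or the levels just below the right endpoint. Therefore Lemma \ref{window} applies with $\sigma\leq2J_i$, and if $q_i\geq1$, then
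\begin{equation}
\alpha_i-\alpha_{i+1}\leq f(q_i)J_i,\qquad\text{where }f(q)=\frac1q+\frac{4}{\omega(q)}.\label{drop}
\end{equation}
Since
\[
f\Bigl(\frac{\Delta-1}{2}\Bigr)=\frac{2}{\Delta-1}+\frac{8}{\Delta+3}\leq\frac{10}{\Delta+1}=f\Bigl(\frac{\Delta+1}{2}\Bigr),
\]
we have $f(q)\leq10/(\Delta+1)$ for all $q\geq(\Delta-1)/2$. So (\ref{gap}) forces $q_i\leq(\Delta-2)/2$.

Next we show that $q_j\geq2$. Let $S_i=\{v\in V:x_v\leq c_i\}$ for $0\leq i\leq j$. For $i\geq 1$ the set $S_i\setminus S_{i-1}$ contains exactly one root, and so at most $q_{i-1}+q_i+1<\Delta$ edges of $G^+$ leave it. On the other hand, at least $b(\Delta+1-b)\geq\Delta$ edges leave any set of $b$ vertices of $V$ with $1\leq b\leq\Delta$. Hence $|S_j|\geq|S_0|+j(\Delta+1)$.

The closed neighborhoods of $a_1,\dots,a_j$ cover at most $j\Delta$ vertices of $S_j$. Each remaining vertex of $S_j$ is joined to a later root by an edge of $G$ counted in $q_j$. Thus
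\[
q_j\geq|S_j|-j\Delta\geq|S_0|+j.
\]
If $q_j=1$, then $j=1$, $K=1$, and $|S_1|=\Delta+1$. The one edge counted in $q_1$ belongs to $G$, so the edge at $o$ ends in $S_1$. Exactly three edges of $G^+$ then leave $S_1$: these two, and the edge from $a_1$ to $U$. This is impossible, because the degrees in $S_1$ have the even sum $\Delta(\Delta+1)$.

So $2\leq q_j\leq(\Delta-2)/2$. In particular $\Delta\geq6$, and
\[
f(q_j)\leq\max\Bigl\{\frac12+\frac{4}{\Delta-1},\frac{10}{\Delta+1}\Bigr\}\leq\frac12+\frac{10}{\Delta+1}-\frac{5}{2\Delta+12}=\rho-\beta.
\]
Now (\ref{drop}) gives $\alpha_{j+1}>\rho J_j-(\rho-\beta)J_j=\beta J_j$, which is (\ref{ind}) for $j+1$.
\end{proof}

\begin{lemma}\label{bottom}
Let $t>3/2$. Then $t\leq x_a+1$, $k_a\leq1$, and $x_a\leq1+2/\Delta$. Moreover:

\emph{(i)} if $k_a=1$, then $t\leq1+\beta$;

\emph{(ii)} if $\Delta\geq5$, then $t\leq3/2+g$;

\emph{(iii)} if $\Delta=4$, then $x_a\leq7/6$;

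\emph{(iv)} if $\Delta=3$ and $t>23/10$, then $K=1$ and $t\leq22/9$.
\end{lemma}

\begin{proof}
Put $\ell=x_a$. As $a$ has a neighbor in $U$, we have $t\leq\ell+1$. So $\ell>1/2$ and $k_a\leq1$. Every vertex of $V$ of value less than $\ell$ is adjacent to a root, so Lemma \ref{one} applies and $\ell\leq1+2/\Delta$.

Suppose that $G$ is thin, so that $t\leq\ell+\beta$. Then (i) holds because deficient vertices have value at most $1$, and (ii) follows from (\ref{bg}). The case $\Delta=4$ does not occur, since $K$ would be even and equal to $1$ or $3$. If $\Delta=3$, then $t\leq5/3+7/9=22/9$; if also $K>1$, then $\ell\leq3/2$ by Lemma \ref{one}, and $t\leq41/18<23/10$.

Suppose now that $G$ is not thin. Then $K\geq2$ and $x_w\leq1/2<\ell$. Each level $s\in[0,\ell)$ is crossed by at least two edges. Indeed, if $s<x_w$, all edges at $o$ cross it. Otherwise each vertex of $V$ of value at most $s$ sends an edge across $s$ to a root, and there could be a single crossing edge only if $w$ were the only deficient vertex and $d(w)=1$.

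Put $\psi=\ell-x_w$. We claim that $\psi\leq2/3$. We may assume that $\psi>1/2$. By Lemma \ref{one}, every vertex of $V$ other than $w$ has value at least $\ell-(1-\psi)=x_w+2\psi-1$. So the level $x_w$ is crossed by an edge of length at least $\psi$ and by another of length at least $2\psi-1$, and the claim follows. Hence $\ell\leq7/6$ and $t\leq13/6$, which proves (iii) and (iv).

Let $\Delta\geq5$. If $k_w\leq2$, then $\ell\leq1/2+2/(\Delta-1)\leq1$ by Lemma \ref{one}. If $k_w\geq3$, then $\ell\leq1/3+2/3=1$. This proves (ii) for $\Delta\leq7$, where $g\geq1/2$. For $\Delta\geq7$, apply Lemma \ref{window} with $s=0$, $s'=\ell$, $H=G^+$, $J=1$, $\sigma\leq1$ and $q\geq2$ to get
\[
\ell\leq\max\Bigl\{\frac12+\frac{3}{\Delta-1},\frac{8}{\Delta+1}\Bigr\}=\frac12+\frac{3}{\Delta-1}\leq\frac12+g.
\]

Finally, let $k_a=1$. The edge $oa$ has length $\ell$, so the other edges contribute at most $1-\ell$ to the load of each level in $[0,\ell)$. The proof of Lemma \ref{one} uses only these edges and levels, and so it gives $\ell\leq(1-\ell)(1+2/\Delta)$. Thus $\ell\leq1/2+1/(2\Delta+2)\leq\beta$, proving (i).
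\end{proof}

\section{Proof of inequality (\ref{mainin})}\label{Pf}

If $\Delta=2$, then $G$ is a path, and $\eps=4\sin^2(\pi/(2n+2))\geq4/(n+1)^2$. Hence
\begin{equation}
\frac{1}{n\eps}<\frac{n+3}{4}\leq\frac{D+4}{4},\label{path}
\end{equation}
which implies (\ref{mainin}). So let $\Delta\geq3$, put $h=D-5/2\geq7/2$, and assume for a contradiction that $m\geq h$.

We first show that few vertices can have small values. Call a pair $(\tau,W)$, where $W\subseteq V$, \emph{admissible} if
\[
\max\{t,3/2\}\leq\tau\leq5/2,\qquad x(W)\leq7n/4,\qquad x_y\leq\tau+1/2\ \text{ for all }y\in W.
\]
We claim that every admissible pair satisfies
\begin{equation}
\frac72|W|-\frac{2\tau}{7}x(W)\leq T(\tau):=\Delta+1+\Bigl(\tau-\frac32\Bigr)(\Delta^2-\Delta+1).\label{key}
\end{equation}

Indeed, set $\theta=1-\eps x(W)$, and note that $\theta\geq1/2$, since $n\eps\leq2/7$. By (\ref{load}), an edge with an end of value greater than $\tau+1/2$ has length at most $\theta$. Choose $z$ with $p_2(z)=t$. By induction, $p_i(z)\leq\tau+(i-2)\theta$ for all $i\geq2$. Lemma \ref{top} now gives
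\[
M\leq\tau+(D-4)\theta+T_2\eps M,\qquad M\leq\tau+(D-5)\theta+T_3\eps M.
\]
Averaging these with weights $5/2-\tau$ and $\tau-3/2$, we get
\[
M\leq\tau+(h-\tau)\theta+T(\tau)\eps M=h-(h-\tau)\eps\,x(W)+T(\tau)\eps M.
\]
By Lemma \ref{mean}, $h|W|-(\tau/h)x(W)\leq T(\tau)$, and (\ref{key}) follows from $h\geq7/2$.

It remains to find an admissible pair violating (\ref{key}). We use (\ref{nbhd}) and Lemma \ref{bottom} throughout. If $t>3/2$, let $v$ be a vertex of value $t$; it is not deficient.\bigskip

\textbf{Case 1.} $t\leq3/2$

Let $u$ have least value among the vertices with $k_u\leq1$. If $k_u=1$, then $x_u\leq1$. If $k_u=0$, then $u$ has a neighbor $y$ of smaller value; here $k_y\geq2$, so $x_y\leq1/2$ and $x_u\leq3/2$.

Take $\tau=3/2$, and let $W$ consist of the vertices of $N[u]$ of value at most $2$. By (\ref{local}), $|W|\geq\Delta-1$. Also $x(W)\leq3(\Delta+1)/2$, so the pair is admissible. The left side of (\ref{key}) is at least $(7/2-6/7)(\Delta-1)$, which exceeds $\Delta+1$.\bigskip

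\textbf{Case 2.} $t>3/2$, $\Delta\geq5$, and $t-x_a\leq1/2$

Here $x_a>1$, so $k_a=0$. Take $\tau=3/2+2/\Delta$ and $W=N[a]$. Then $|W|=\Delta+1$ and $x(W)\leq(\Delta+1)(1+2/\Delta)$, and the pair is admissible. The left side of (\ref{key}) exceeds the right side by at least
\[
\frac{\Delta+37}{14}-\frac{32}{7\Delta}-\frac{8}{7\Delta^2}>0.
\]

\textbf{Case 3.} $t>3/2$, $\Delta\geq5$, and $t-x_a>1/2$

By (\ref{nbhd}), $|N[a]\cap N[v]|\leq3$. Choose $\Delta-2$ vertices of $N[v]\setminus N[a]$ and discard one of largest value. By (\ref{local}), the remaining $\Delta-3$ vertices have values at most $t+1/2$, with sum at most $(\Delta-3)t+1$. Let $W$ consist of these vertices together with $N[a]$. The values in $N[a]$ are at most $x_a+1<t+1/2$.

Suppose that $k_a=0$, and take $\tau=3/2+g$. Then $|W|=2\Delta-2$. Using $(\Delta+2)g=9/2$ and $2/\Delta\leq2g/3$, we find that
\[
x(W)\leq(\Delta+1)\Bigl(1+\frac2\Delta\Bigr)+(\Delta-3)\tau+1\leq\frac{5\Delta}{2}+4-\frac{13g}{3}\leq\frac74|W|,
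\]
so the pair is admissible. Since $T(\tau)=(11\Delta-25)/2+7g$, the left side of (\ref{key}) exceeds the right side by at least
\[
\frac{3\Delta+4-34g}{7}+\frac{26g^2}{21}.
\]
For $\Delta=5$ we have $g=9/14$, and this number is greater than $1/10$. For $\Delta\geq6$ both terms are positive.

Suppose that $k_a=1$. By (\ref{bg}) and Lemma \ref{bottom}(i), we may take $\tau=3/2+g-2/\Delta$. Compared with the previous calculation, $|W|$ drops by $1$, and the bound on $x(W)$ drops by at least $2$, as $x_a\leq1$. So the pair is again admissible. Our lower bound on the left side of (\ref{key}) drops by at most $7/2$, while the right side drops by $2(\Delta^2-\Delta+1)/\Delta>7/2$.\bigskip

\textbf{Case 4.} $t>3/2$ and $\Delta\leq4$

Take $W=N[a]$, unless $\Delta=3$ and $t>23/10$. In that exceptional case $K=1$, so $x_w=1$, $|N[w]|=3$, and $|N[w]\cap N[v]|\leq1$; in particular, $n\geq6$. Choose three vertices of $N[v]\setminus N[w]$ and discard one of largest value. By (\ref{local}), the other two have values at most $t+1/2$, with sum at most $2t+2/3$. Let $W$ consist of these two vertices together with $N[w]$.

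With $\tau$ as in the table, the pair $(\tau,W)$ is admissible and violates (\ref{key}).
\[
\begin{array}{c|l|c|c|c|c|c}
\Delta&\text{subcase}&\tau&|W|&x(W)\leq&\text{left side}>&T(\tau)\\ \hline
4&k_a=1&9/5&4&5&11.4&8.9\\
4&k_a=0&13/6&5&35/6&13.8&41/3\\
3&k_a=1&9/5&3&4&8.4&6.1\\
3&k_a=0,\ t\leq23/10&23/10&4&20/3&9.61&9.6\\
3&t>23/10&22/9&5&86/9&10.8&191/18
\end{array}
\]
All cases lead to a contradiction, and (\ref{mainin}) is proved.\hfill$\Box$

\section{Proofs of the other bounds}\label{Other}

\begin{proof}[Proof of Proposition \ref{small}]
In view of Theorem \ref{main} and (\ref{path}), we may suppose that $D\in\{2,3\}$ and $\Delta\geq3$. Assume that $m\geq D-1/2$. Note that $p_i(w)\leq i+1$.

Let $D=3$. Averaging the cases $j=1,2$ of Lemma \ref{top} for $z=w$, we get $M\leq5/2+(\Delta/2+1)\eps M$. By Lemma \ref{mean}, $\sum_{y\in V}(5/2-x_y)_+\leq\Delta/2+1$. But for $u$ chosen as in Case 1, the set $N[u]$ contributes at least $\Delta+1$ to this sum if $k_u=0$, and at least $3\Delta/2-1$ if $k_u=1$. This is a contradiction.

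Let $D=2$. Then $M\leq x_w+(\Delta+1)\eps M$. If $K\geq2$, this gives $M\leq1/2+2M/3$, so $M\leq m$, which is impossible because $\mathbf{x}$ is not constant. Thus $K=1$, $x_w=1$, and both $\Delta$ and $n$ are odd.

If $\Delta\geq5$, Lemma \ref{one} applied to $\ell=\min_zp_1(z)$ shows that $\ell<3/2$. Lemmas \ref{top} and \ref{mean} then give $\sum_{y\in V}(3/2-x_y)_+\leq1$, whereas $N[w]$ contributes at least $\Delta/2-1>1$.

If $\Delta=3$, then $n\in\{5,7\}$ and $3n/2\leq x(V)\leq4+(n-3)M$. For $n=7$ this contradicts $M\leq1/(1-4\eps)\leq21/13$. For $n=5$, the graph is $K_4$ with one edge subdivided, and $p_1(w)\leq3/2$ by symmetry. So $M\leq3/(2-2\eps)\leq45/26$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For irregular graphs use $\mu_n\geq-\mu$. For an odd cycle, $\Delta+\mu_n=4\sin^2(\pi/(2n))\geq4/n^2$ and $n\leq2D+1<4D-10$. So let $G$ be $\Delta$-regular and nonbipartite, with $\Delta\geq3$.

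Let $\mathbf{y}$ be a unit eigenvector to $\mu_n$. Some edge $uu'$ has $y_uy_{u'}\geq0$; say $|y_u|\leq|y_{u'}|$. Then
\[
\Delta+\mu_n=\sum_{ij\in E(G)}(y_i+y_j)^2\geq\sum_{ij\in E(G)}(|y_i|-|y_j|)^2+4y_u^2\geq\eps,
\]
where $\eps>0$ now denotes the least eigenvalue of $\Delta I-A+4\mathbf{e}_u\mathbf{e}_u^{T}$. Let $\mathbf{x}$ be the corresponding positive eigenvector with $x(V)=1/\eps$, and form $G^+$ by joining $o$ to $u$ by four edges. Then (\ref{eig})--(\ref{local}) hold, $w=u$, and $x_u=1/4$. Lemmas \ref{top} and \ref{mean} and the first two inequalities of Lemma \ref{one} remain valid, with the same proofs. If $1/(n\eps)\geq D-5/2$, so does (\ref{key}).

If $t>3/2$, then $t\leq x_a+1\leq5/4+2/(\Delta+1)$. So in any case $\tau=3/2+2/(\Delta+1)\leq2$ and $W=N[u]$ form an admissible pair, as (\ref{local}) gives $x(W)\leq(\Delta+1)/4+1\leq(\Delta+1)/2$. The left side of (\ref{key}) is greater than $3(\Delta+1)$, and the right side is smaller. Hence $1/(n\eps)<D-5/2$.
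\end{proof}

\begin{proof}[Proof of inequality (\ref{fixedin})]
Since $2\log_2D\leq D/2+4$, we may suppose that $m\geq D/2+3$. Recall that $p_i(w)\leq i+1$; in particular, $m\leq D+1$. Put $j=\lceil D+1-m\rceil$. Lemmas \ref{top} and \ref{mean} give
\[
\sum_{y\in V}(m-x_y)_+\leq T_j\leq4(\Delta-1)^{j-1}.
\]
As edges have length at most $1$, for each $i=1,\dots,\lfloor m/3\rfloor$ there is a vertex with value in $(3i-2,3i-1]$. These vertices are not deficient, and their closed neighborhoods are disjoint. By (\ref{nbhd}),
\[
\sum_{y\in V}(m-x_y)_+\geq(\Delta+1)\sum_{i=1}^{\lfloor m/3\rfloor}(m+1-3i)\geq(\Delta+1)\frac{(m-3)^2}{6}\geq(\Delta+1)\frac{D^2}{24}.
\]
Hence $D^2<96(\Delta-1)^{j-2}<(\Delta-1)^{D-m+7}$, as required.
\end{proof}

\section{Families of nearly extremal graphs}\label{Ex}

To bound $\Delta-\mu$ from above we use the Rayleigh principle in the form
\[
(\Delta-\mu)\|\mathbf{y}\|^2\leq\mathcal{E}(\mathbf{y}):=\sum_{v\in V}k_vy_v^2+\sum_{uv\in E(G)}(y_u-y_v)^2.
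\]

Let $\Delta\geq3$ be odd. We attach pieces of two kinds to the vertices of a path. Nearly complete pieces are commonly used in this way to adjust degrees; see, e.g., \cite{ChSh}.

To attach a \emph{cap} to a vertex $v$, delete from $K_{\Delta+2}$ the edges of a path on $\Delta$ vertices and the edge between the other two vertices. Then join $v$ to the $\Delta-2$ inner vertices of that path. All new vertices have degree $\Delta$. They are within distance $3$ of $v$, and within distance $2$ if $\Delta\geq5$.

To attach a \emph{crown of depth} $j\geq2$ to $v$, take a complete $(\Delta-1)$-ary tree of depth $j$ rooted at $v$, and place a $(\Delta-1)$-regular circulant graph on its leaves. Again all new vertices have degree $\Delta$.

The following proposition completes the proof of Theorem \ref{main}.

\begin{proposition}
For every $D\geq5$ and odd $\Delta\geq5$, there is a connected irregular graph with maximum degree $\Delta$ and diameter $D$ such that
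\[
n(\Delta-\mu)\leq\frac{1+O(D/\Delta)}{D-5/2}.
\]
\end{proposition}

\begin{proof}
Take a path $v_1\dots v_l$, where $l=D-3$. Attach a cap to each inner vertex, and a crown of depth $2$ to $v_l$.

At $v_1$ we attach two further pieces. The first is $K_{\Delta+1}$ with a matching of $(\Delta-3)/2$ edges deleted; join $v_1$ to all ends of these edges. The second, $F$, is obtained from $K_{\Delta+2}$ by deleting the edges of a path $b_1b_2b_3b_4b_5$ and a perfect matching on the other $\Delta-3$ vertices; join $v_1$ to $b_2$ and $b_3$.

Now $b_4$ has degree $\Delta-1$, and all other vertices have degree $\Delta$. Each vertex of $F$ other than $b_2,b_3$ is adjacent to $b_2$ or $b_3$. So every piece lies within distance $2$ of the path vertex to which it is attached. The diameter is therefore $l+3=D$, attained by $b_4$ and a leaf of the crown.

Let $\mathbf{y}$ equal $1$ on $F$, and $i+1/2$ on $v_i$ and on every piece other than $F$ attached to $v_i$. Then
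\[
\mathcal{E}(\mathbf{y})=1+2\cdot\frac14+(l-1)=D-\frac52,\qquad\|\mathbf{y}\|^2\geq(\Delta-1)^2\Bigl(D-\frac52\Bigr)^2.
\]
Since $n=(\Delta-1)^2+O(D\Delta)$, the assertion follows.
\end{proof}

\begin{proof}[Proof of the second part of Theorem \ref{fixed}]
Put $j=\lceil2\log_{\Delta-1}D\rceil+1$ and $l=D-j-1$, and note that $4\leq2j\leq D$. Take a path $v_1\dots v_l$. Attach a cap to each inner vertex, and a crown of depth $j$ to $v_l$. The only deficient vertex is $v_1$, and the diameter is at most $\max\{2j,\,l+j+1\}=D$.

The crown has $n_0\geq(\Delta-1)D^2$ vertices, counting $v_l$, and $n\leq n_0+(l-1)(\Delta+3)$. Let $\mathbf{y}$ equal $i-1$ on $v_i$ and on the piece attached to it. Then $\mathcal{E}(\mathbf{y})=l-1$ and $\|\mathbf{y}\|^2\geq(l-1)^2n_0$, so
\[
\frac{1}{n(\Delta-\mu)}\geq\frac{(l-1)n_0}{n}\geq l-1-\frac{(l-1)^2(\Delta+3)}{n_0}\geq l-4.
\]
Finally, $l-4=D-j-5>D-2\log_{\Delta-1}D-7$.
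\end{proof}

We end with the counterexamples to (\ref{mainin}) for small diameters. For $D=3$, take the path of order $4$. For $D=4$, take two paths $b_0b_1b_2b_3$ and $b_0b_1'b_2'b_3'$ and a disjoint $4$-cycle. Add the edges $b_1b_1'$ and $b_2b_2'$, join $b_3$ to two vertices of the cycle, and join $b_3'$ to the other two. This graph has order $11$ and diameter $4$. Let $\mathbf{y}$ equal $2$ on $b_0$, $3$ on $b_1,b_1'$, $4$ on $b_2,b_2'$, and $5$ elsewhere. Then $\Delta-\mu\leq10/204<2/33$, so (\ref{mainin}) fails.

\end{document}
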